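# Critical Gradient and Height for Landau Level Gap Reduction

Claude

*Autonomous unpublished manuscript*

**Abstract**

Bartoš and Rosenstein inferred from the computed spectra of several model edges that a substantial reduction of the gap between Landau levels requires a barrier higher than $\hbar\omega_c$ and steeper than $\hbar\omega_c/a_L$, where $a_L$ is the magnetic length. We prove a level dependent criterion for all monotone profiles. In these units, a barrier of gradient at most $F$ leaves a gap of at least $1-F/\sqrt{2n+1}$ above the $n$-th level. The critical gradient $\sqrt{2n+1}$ is sharp up to an additive constant. For steeper barriers and large $n$ we find the critical height, which is of order $n^{1/3}(\ln n)^{2/3}$, with its exact constant. We also find the rate at which the gap closes above that height.

## Introduction.

The coupling between edge channels of a two dimensional electron gas in a strong magnetic field depends on how closely neighbouring Landau levels approach each other. We measure energy in units of $\hbar\omega_c$ and length in units of $a_L$. At a straight edge the levels $E_0(X)<E_1(X)<\dots$ are the eigenvalues of

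$$H=-\frac12\frac{d^2}{dx^2}+U(x),\qquad U(x)=\frac12(x-X)^2+V(x),\tag{1}$$

where $V$ is the barrier and $X$ is the orbit centre. Without a barrier the gap $\Delta_n(X)=E_{n+1}(X)-E_n(X)$ equals 1.

Bartoš and Rosenstein [1] computed the lowest few levels for rectangular, tilted and double step barriers. They concluded that a substantial gap reduction needs both the height and the gradient of $V$ to exceed 1. In [2] they examined the rectangular step further and found repeated near crossings of excited levels. Their criterion is empirical, and it does not involve $n$.

The rigorous results known to us do not locate the threshold. For height $h<1$, the setting of [3], the min–max principle gives $\Delta_n\ge1-h$. Hislop and Soccorsi [4] prove qualitative separation of edge dispersion curves. The general gap bounds of Kirsch and Simon [5] are exponentially small in the size of the well. The comparison theorem of Andrews and Clutterbuck [6] concerns the lowest gap. Large $n$ asymptotics such as [7] keep the perturbation fixed, whereas the barriers that close the $n$-th gap grow with $n$.

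Our purpose is to determine these barriers. Let $\mathcal B(h,F)$ be the class of nondecreasing $V$ with $0\le V\le h$ and Lipschitz constant at most $F$. The value $F=\infty$ allows jumps. Put

$$\gamma_n(h,F)=\inf_{V\in\mathcal B(h,F)}\ \inf_X\Delta_n(X)\le1,\qquad R=\sqrt{2n+1}.$$

Here $R$ is the Larmor radius of the $n$-th level. We show that $\gamma_n\ge1-F/R$ for every $n$ and $h$. For large $n$, with $F/R$ bounded away from 1, the gap can be closed when

$$16\,h^3\,(1-R/F)>n\ln^2n$$

holds with a fixed relative margin. It cannot be closed when the opposite inequality holds with such a margin.

Section 1 bounds any gap in terms of a factorization of the potential, and section 2 supplies an estimate for counting levels. They are combined in section 3 to give the gradient bound, whose sharpness is shown in section 4. Sections 5 and 6 determine the critical height. We end with the criterion in physical units. Throughout, $C$ and $c$ denote positive constants independent of $n$ and $V$, and $t_+=\max(t,0)$.

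## 1. Factorized potential.

For the harmonic oscillator, $2(U-E)$ is a product of two linear functions, and their common slope is the level spacing. A lower bound survives when the factors are nonlinear. The proof combines ladder operators, as in the factorization method [8], with Prüfer's comparison of phase angles.

**Lemma 1.** *Let $U$ be locally Lipschitz with $U'-x$ bounded, and put $q=2U-E_n-E_{n+1}$. Suppose that $q=fg$, where $f>g$ are locally Lipschitz and polynomially bounded, and $f',g'\ge\omega>0$ almost everywhere. Then $\Delta=E_{n+1}-E_n\ge\omega$.*

*Proof.* Put $\beta=(f+g)/2$ and $\rho=(f-g)/2>0$. Then $q=\beta^2-\rho^2$ and $\beta'-|\rho'|\ge\omega$. The eigenfunctions $u,v$ belonging to $E_n,E_{n+1}$ satisfy $u''=(q+\Delta)u$ and $v''=(q-\Delta)v$. The functions $A=\beta u-u'$ and $B=\beta v+v'$ obey

$$A'=-\beta A+(\rho^2+\beta'-\Delta)u,\qquad B'=\beta B-(\rho^2-\beta'+\Delta)v.$$

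Define continuous angles $\alpha=\arg(\rho u+iA)$ and $\tilde\alpha=\arg(B+i\rho v)$. Let $Y=\rho^2uv-AB$. This function has the sign of $\sin(\tilde\alpha-\alpha)$ and tends to zero at $\pm\infty$. Differentiation gives

$$\begin{aligned}
\alpha'&=\rho+\frac{\beta'-\Delta}{\rho}\cos^2\alpha-\Big(2\beta+\frac{\rho'}{\rho}\Big)\sin\alpha\cos\alpha,\\
\tilde\alpha'&=\rho-\frac{\beta'-\Delta}{\rho}\sin^2\tilde\alpha-\Big(2\beta-\frac{\rho'}{\rho}\Big)\sin\tilde\alpha\cos\tilde\alpha,
\end{aligned}\tag{2}$$

$$Y'=2\rho\rho'uv-(\beta'-\Delta)(uB+vA).\tag{3}$$

Assume $\Delta<\omega$. We use the following observation twice. If the two angles lie in the same open quadrant and $|AB|\ge\rho^2|uv|$, then $Y'<0$. Indeed, $uB$ and $vA$ are then positive, their sum is at least $2\rho|uv|$, and (3) applies.

Take $u>0$ and $v<0$ near $-\infty$. There $\beta<0$ and $u'>0$, so we may choose $\alpha\in(-\pi/2,0)$ and $\tilde\alpha\in(-\pi,0)$. If $\alpha<\tilde\alpha$ on a whole left half line, the observation makes $Y$ positive and decreasing near $-\infty$. This is impossible, so $\alpha\ge\tilde\alpha$ at some point.

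At equal angles the right sides of (2) differ by

$$(\beta'-\Delta-\rho'\sin2\alpha)/\rho\ge(\omega-\Delta)/\rho>0.$$

By comparison, $\alpha>\tilde\alpha$ everywhere to the right of that point.

The angle $\alpha$ crosses $\pi/2$ modulo $\pi$ upwards at each of the $n$ zeros of $u$. The angle $\tilde\alpha$ crosses $0$ modulo $\pi$ upwards at each of the $n+1$ zeros of $v$. Near $+\infty$ we also have $uA>0$. Hence

$$n\pi<\tilde\alpha<\alpha<n\pi+\pi/2$$

there. The observation makes $Y$ negative and decreasing near $+\infty$, which is again impossible. ∎

## 2. The half oscillator.

Let $m_0<m_1<\dots$ be the Neumann eigenvalues of $-d^2/dx^2+x^2$ on a half line with an arbitrary end point. We use the known fact that $m_0\ge\Theta_0>0.59$, where $\Theta_0$ is the de Gennes constant [9].

**Lemma 2.** *For every end point and every $j\ge0$, $m_j>2j+0.59$.*

*Proof.* Let $\mu=2j+0.59$, and let $w$ solve $w''=(x^2-\mu)w$ and decay at $-\infty$. It has exactly $j$ zeros. By Sturm's theory, the assertion for all end points is equivalent to $y=w'/w>0$ to the right of the last zero, or everywhere if $j=0$. We assume this and pass from $j$ to $j+1$.

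The decaying solution for $\mu+2$ is $\tilde w=w'-xw$, and

$$\tilde w'=-x\tilde w-(\mu+1)w.$$

Thus $w$ alternates in sign at the $j+1$ zeros of $\tilde w$. If $z$ is the last of them, $w$ has no zero on $[z,\infty)$, and we take $w>0$ there. Then $\tilde w'(z)<0$ and $\tilde w<0$ on $(z,\infty)$. We must show that $\tilde w'$ stays negative.

Put $t=\sqrt{\mu+2}$. Since $z>-t$ and $\tilde w''=(x^2-t^2)\tilde w$, the maximum of $\tilde w'$ on $[z,\infty)$ is at $\max(z,t)$. If $t\le z$ we are done. If $t>z$, then $\tilde w'(t)=w(t)(1-ty(t))$, so it remains to prove $ty(t)>1$.

Put $t_0=\sqrt\mu$ and $d=t-t_0$. Then $td=1+d^2/2$ and $d^2<0.71$. Let $y_0$ solve the Riccati equation $y_0'=x^2-\mu-y_0^2$ with $y_0(t_0)=0$. The function $y$ solves the same equation, and the induction hypothesis gives $y(t)>y_0(t)$. On $[t_0,t]$,

$$0\le y_0(x)\le Q(x):=\int_{t_0}^x(\xi^2-\mu)\,d\xi\le Q(t)\frac{(x-t_0)^2}{d^2},\qquad Q(t)=d-\frac{d^3}6.$$

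Therefore $y_0(t)\ge Q(t)-Q(t)^2d/5\ge d-11d^3/30$, and

$$ty(t)>\Big(1+\frac{d^2}2\Big)\Big(1-\frac{11d^2}{30}\Big)>1,$$

because $d^2<8/11$. ∎

## 3. Barrier of limited gradient.

**Theorem 1.** *Let $n\ge0$, and let $V$ be Lipschitz with $0\le V'\le F<R$. Whatever the height of the barrier, for all $X$,*

$$\Delta_n(X)\ \ge\ 1-\frac{F}{\sqrt{2R^2-F^2}}\ \ge\ 1-\frac{F}{\sqrt{2n+1}}.\tag{4}$$

*Proof.* Put $a=F/2$ and define $r>a$ by $2(r^2+a^2)=2n+1$. The first bound in (4) is $1-a/r$. After a translation, the function $q$ of Lemma 1 satisfies $|q'-2x|\le2a$. We first show that

$$q(x)\le x^2-r^2\qquad\text{for }|x|\le r.\tag{5}$$

Suppose that this fails at a point $z$. Then $q(x)>x^2-r^2-2a|x-z|$ for all $x$, that is,

$$q(x)>(x\mp a)^2-\mu_\pm\quad\text{for }\pm(x-z)\ge0,\qquad\mu_\pm=r^2+a^2\mp2az.$$

Here $\mu_\pm\ge0$ and $\mu_++\mu_-=2n+1$. Impose a Neumann condition at $z$. By Lemma 2, the eigenvalues of $-d^2/dx^2+q$ strictly exceed the corresponding terms of the increasing list $e_0\le e_1\le\dots$ formed by merging the two sequences $2j+\frac12-\mu_\pm$, $j\ge0$.

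If both sequences contribute to $e_0,\dots,e_{n+1}$, their last contributions have indices $j$ and $n-j$ for some $j$. Then

$$e_n+e_{n+1}\ge2n+1-\mu_+-\mu_-=0.$$

If only one contributes, then $e_n+e_{n+1}=4n+3-2\mu_\pm>0$. But the eigenvalues of $-d^2/dx^2+q$ with indices $n$ and $n+1$ are $-\Delta_n$ and $\Delta_n$, whose sum is zero. This contradiction proves (5).

We now factorize $q$. On $[-r,r]$ take

$$f=x+\rho,\qquad g=x-\rho,\qquad\rho=\sqrt{x^2-q}\ge r.$$

Then $|\rho'|\le a/r$, so $f',g'\ge1-a/r$.

For $x>r$ continue with $f=x+\rho(r)$ and $g=q/f$. Integrating $q'\le2x+2a$ gives

$$g\le x-\rho(r)+2a(x-r)/f<f.$$

Since $f\ge x+r$,

$$g'=\frac{q'-g}{f}\ge1-\frac{2a}{f}\Big(1+\frac{x-r}{f}\Big)\ge1-\frac{4ax}{(x+r)^2}\ge1-\frac ar.$$

For $x<-r$ use the mirror construction $g=x-\rho(-r)$, $f=q/g$. Lemma 1 now applies with $\omega=1-a/r$. ∎

## 4. Tilted barrier.

The bound (4) vanishes at $F=R$. The linearly rising barrier of [1] shows that the gap can be made small as soon as $F$ exceeds $R$ by a large constant.

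**Theorem 2.** *There is an absolute constant $C$ such that, for all $n\ge0$ and $R\le F<\infty$,*

$$\gamma_n(F^2,F)\le Ce^{-(F-R)^2/9}.$$

*Proof.* Since $\gamma_n\le1$, we may assume that $F-R$ is large. For $n-1\le b\le n+1$ put $t_b=F/2-b/F$ and

$$U_b(x)=\tfrac12(x-F)^2-b-\min\{F^2,\,F(t_b-x)_+\}.$$

Up to an additive constant, this is (1) with a tilted barrier of slope $F$ and height $F^2$. We have $U_b=x^2/2$ on the ramp $[t_b-F,t_b]$ and $U_b\ge x^2/2$ to its left. The ramp contains $[-t,t]$, where $t=t_{n+1}\ge(F-R-1)/2$.

Cut off $e^{-x^2/2}$ smoothly in $t-1\le|x|\le t$ and normalize it. The result $\phi$ satisfies, for every $b$,

$$\|(H_b-\tfrac12)\phi\|=\varepsilon\le Cte^{-(t-1)^2/2}\le\tfrac12.$$

Let $P_b$ project on the levels $0,\dots,n$. It depends continuously on $b$.

For $b=n+1$, the inequality $U_b\le\frac12(x-F)^2-b$ gives $E_n\le-\frac12$. Hence $\|P_b\phi\|\le\varepsilon\le\frac12$. For $b=n-1$, a Neumann condition at $t_b$ and Lemma 2 give $E_{n+1}\ge\frac54$. Hence $\|(1-P_b)\phi\|\le\frac43\varepsilon\le\frac23$.

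Thus $\|P_b\phi\|^2=\frac12$ for some intermediate $b$. Half of the spectral weight of $\phi$ then lies at or below $E_n$, and half at or above $E_{n+1}$. The energy variance is at least $\Delta_n^2/4$, so $\Delta_n\le2\varepsilon$. ∎

## 5. Barrier of limited height.

A barrier steeper than $R$ can split off a small pocket at the end of the orbit. A level of the pocket may then resonate with a level of the main well. We shall see that the largest tunnelling action available between them is, to leading order,

$$S=\frac{(2h)^{3/2}}{3R}\Big(1-\frac RF\Big)_+^{1/2}.\tag{6}$$

**Theorem 3.** *Let $n\to\infty$. Let $h$ and $F\in(0,\infty]$ depend on $n$, with $h=o(n)$ and $F/R$ bounded away from 1.*

*(a) If $\limsup S/\ln n<1/6$, then $\gamma_n(h,F)\to1$.*

*(b) If $\liminf S/\ln n>1/6$, then*

$$-\ln\gamma_n(h,F)=(1+o(1))\big(S-\tfrac16\ln n\big).$$

In this section we prove (a) and the lower bound on $\gamma_n$ in (b). Phase angle bounds for splittings go back to [5], and tunnelling asymptotics for a fixed double well are classical [10]. Here the estimates must be uniform over the whole class of barriers and must capture the term $\frac16\ln n$.

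Passing to subsequences, we may assume that either $\sup F/R<1$ (the *gentle* case) or $\inf F/R>1$ (the *steep* case). We set $X=0$ by translation. We may take $V$ Lipschitz, since mollification preserves $\mathcal B(h,F)$ and the eigenvalues converge. All error terms below are uniform in $V$.

**Phase variables.** Put $\ell=R^{-1/3}$ and $M=S+\ln n$, so that $\ln\ell=-\frac16\ln n+O(1)$. Choose $L$ with

$$1+h\ell^2=o(L),\qquad L\ell=o(R),$$

and, in the steep case, also $L=o(M)$. This is possible because $h=o(R^2)$ and, in the steep case, $S$ is comparable to $(h\ell^2)^{3/2}$.

For an energy $E=(1+o(1))n$ we now write

$$q=x^2+2V-2E,\qquad x_0=\sqrt{2E},\qquad x_1=x_0-L\ell,\qquad p=\sqrt{x_0^2-x^2}.$$

The value $p_1=p(x_1)$ satisfies $p_1^2\sim2L\ell^{-2}$, so $h=o(p_1^2)$ and $p_1=o(R)$. On the central interval $J=[-x_1,x_1]$ we therefore have $-q=(1+o(1))p^2$.

All zeros of $q$ lie in $x_1+\ell<|x|\le x_0$. Let $x_-$ and $x_+$ be the outermost ones. The end zones $I_-=[x_-,-x_1]$ and $I_+=[x_1,x_+]$ have length at most $L\ell$.

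Let $\kappa=\max(|q|^{1/2},1/\ell)$. Let $s=x/(2p^2)$ on $J$, and let $s$ fall linearly to zero within a distance $\ell$ outside $J$. Then $|s|\le C/(L\ell)$. For a solution of $\psi''=(q+2\epsilon)\psi$ with $0\le\epsilon\le1$, define $\varrho$ and $\theta$ by

$$\kappa^{1/2}\psi=\varrho\sin\theta,\qquad\kappa^{-1/2}(\psi'-s\psi)=\varrho\cos\theta.$$

Then

$$\theta'=\kappa+\Big(a_1-\frac{2\epsilon}\kappa\Big)\sin^2\theta+a_2\sin\theta\cos\theta,\tag{7}$$

where

$$a_1=\frac{s'+s^2-q-\kappa^2}{\kappa},\qquad a_2=\frac{\kappa'}\kappa+2s.$$

For $\epsilon=0$ we also have $(\ln\varrho^2)'=-a_1\sin2\theta-a_2\cos2\theta$. Put $\lambda=|a_1|+|a_2|$.

**Lemma 3.** *On the central interval,*

$$\int_J\lambda=o(1),\qquad\int_J\frac{2\sin^2\theta}{\kappa}=\pi+o(1).\tag{8}$$

*For every interval $I$ contained in an end zone,*

$$\int_I\frac{|\kappa'|}\kappa=O(L),\qquad\int_I\lambda\le2\int_I\sqrt{q_+}+O(L).\tag{9}$$

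*Proof.* On $J$ we have $\kappa^2=p^2-2V$, so

$$|a_1|\le\frac{CR^2}{p^5},\qquad a_2=-\frac{V'}{\kappa^2}-\frac{2xV}{\kappa^2p^2}.$$

Hence $\int_J|a_1|=O(L^{-3/2})$ and $\int_J|a_2|=O(h/p_1^2)$, and both tend to zero.

Next, $\int_J\kappa^{-1}\to\pi$, and (7) gives $\int_J|\theta'-\kappa|=O(1)$. Write

$$\frac{\cos2\theta}{\kappa}=\frac{(\sin2\theta)'}{2\kappa^2}-\frac{(\theta'-\kappa)\cos2\theta}{\kappa^2}.$$

The supremum and the total variation of $\kappa^{-2}$ on $J$ are $O(p_1^{-2})$. Integration by parts gives $\int_J\kappa^{-1}\cos2\theta\to0$, which completes (8).

On an end zone, $|\kappa'|/\kappa\le\ell^2|q'|/2$ and $\int|q'|\le2x_0L\ell+2h=O(L\ell^{-2})$. Moreover $|q+\kappa^2|/\kappa\le2\sqrt{q_+}+2/\ell$, and the terms containing $s$ contribute $O(1/L)$. This proves (9). ∎

**The phase difference.** Take $E=E_{n+1}$, which lies in $[n+\frac32,n+\frac32+h]$. For a lower bound we may assume $\Delta=\Delta_n\le1$. Let $u,v$ be the eigenfunctions of $E_n,E_{n+1}$, both positive near $-\infty$. They correspond to $\epsilon=\Delta$ and $\epsilon=0$. By (7), the difference $\delta=\theta_v-\theta_u$ satisfies

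$$\Big|\delta'-\frac{2\Delta}{\kappa}\sin^2\theta_u\Big|\le\lambda|\sin\delta|.\tag{10}$$

Both angles start in $(0,\pi/2)$ at $x_-$. Counting zeros, and using decay beyond $x_+$, gives $\theta_u(x_+)\in(n\pi+\pi/2,(n+1)\pi)$ and the same for $\theta_v(x_+)-\pi$. Thus $|\delta(x_-)|$ and $|\pi-\delta(x_+)|$ are less than $\pi/2$. The Wronskian identity reads

$$\varrho_u\varrho_v|\sin\delta|=2\Delta\Big|\int_{-\infty}^xuv\Big|=2\Delta\Big|\int_x^\infty uv\Big|.\tag{11}$$

To prove (a) it suffices to show that

$$\delta(-x_1)\to0,\qquad\delta(x_1)\to\pi.\tag{12}$$

Indeed, integrating (10) over $J$ and using (8) then gives $\Delta\to1$.

**The gentle case.** Here $-q'\ge cR$ for $x\le-x_1$. For $\psi=u$ or $v$, integrate the identity $(\psi'^2-(q+2\epsilon)\psi^2)'=-q'\psi^2$. For $x\in I_-$ this gives

$$cR\int_{-\infty}^x\psi^2\le\psi'^2+\kappa^2\psi^2\le Cp_1\varrho^2.$$

By (11) and the Cauchy–Schwarz inequality, $|\sin\delta|\le Cp_1/R=o(1)$ throughout $I_-$. The same argument applies on $I_+$, where $q'\ge2x_1$. Continuity of $\delta$ yields (12).

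**The steep case.** Define

$$S_1(x)=\int_{x_-}^x\sqrt{q_+},\qquad S_2(x)=\int_x^{x_+}\sqrt{q_+}.$$

Since $q$ increases for $x>0$, every component of $\{q>0\}$ between $x_-$ and $x_+$ lies in $I_-$. There $-2x_0\le q'\le2(F-x_1)$. On a component of length $d$, the graph of $q$ therefore lies under a triangle of base $d$ and height $(1+o(1))\,2Rd(1-R/F)$. Its contribution to the action is at most

$$(1+o(1))\,\tfrac23\,d^{3/2}\sqrt{2R(1-R/F)}.$$

Because $q$ vanishes at both ends of the component, $V$ rises across it by at least $x_1d$. The lengths therefore sum to at most $h/x_1$. Since $\sum d^{3/2}\le(\sum d)^{3/2}$,

$$S_1+S_2\le(1+o(1))S.\tag{13}$$

On $(-\infty,x_-]$ both $u$ and $v$ increase. For $x\le-x_0-\ell$ we have $q\ge\ell^{-2}$, so their logarithmic derivatives are at least $1/\ell$ there. Hence

$$\int_{-\infty}^{x_-}uv\le(L+2)\,\ell\,u(x_-)v(x_-).$$

Since $\varrho_u\varrho_v\ge uv/\ell$, (11) gives $|\delta(x_-)|\le C\Delta L\ell^2$. In the same way $|\pi-\delta(x_+)|\le C\Delta L\ell^2$.

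Apply Gronwall's inequality to (10) from either end, using Lemma 3 and $\int_{I_\pm}\kappa^{-1}\le L\ell^2$. We obtain

$$\begin{aligned}
|\delta(x)|&\le\Delta\ell^2e^{2S_1(x)+O(L)}&&(x\in I_-),\\
|\pi-\delta(x)|&\le\Delta\ell^2e^{O(L)}&&(x\in I_+),\\
|\pi-\delta(x)|&\le\Delta e^{2S_2(x)+O(L)}&&(x_-\le x\le x_+).
\end{aligned}\tag{14}$$

Under the hypothesis of (a), $\ell^2e^{2S+o(M)}\to0$. The first two lines of (14) then give (12), and (a) is proved.

For (b), choose a point at which $\delta=\pi/2$. If it lies in $I_-$, multiply the first and third lines of (14) and use (13):

$$1\le\Delta^2\ell^2e^{2S+o(M)}.$$

Otherwise $S_2=0$ at that point, and the third line gives $\Delta\ge e^{-o(M)}$. Under the hypothesis of (b), both alternatives imply

$$\gamma_n(h,F)\ge n^{1/6}e^{-S-o(M)}.\tag{15}$$

## 6. The pocket resonance.

We complete the proof of Theorem 3(b) by showing that a tilted barrier attains (15). The hypothesis puts us in the steep case, with $S$ comparable to $M$ and $\ell^{-2}=o(h)$. If $F=\infty$ we replace it by $R^2$, which changes $S$ by a factor $1+o(1)$. Take $X=0$ and

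$$V(x)=\min\{h,F(x-b)_+\},\qquad b<0,\qquad R^2-h\le b^2\le R^2+4h.$$

The potential $U$ decreases up to $b$, increases on the ramp, and then decreases up to $0$. Put $d=h/R$. Uniformly for $0\le t\le d$,

$$2U(b+t)-2U(b)=T(t)+o(h),\qquad T(t)=\min\{2(F-R)t,\ 2h-2Rt\}.\tag{16}$$

The triangle $T$ has height $2h(1-R/F)$, and $\int_0^d\sqrt T=S$. Choose $t_*$ so that the parts of this integral to its left and right are

$$S_-=\tfrac12\big(S+\tfrac16\ln n\big),\qquad S_+=\tfrac12\big(S-\tfrac16\ln n\big).$$

Both are at least $cS$. Hence $t_*/d$ stays away from 0 and 1, and $T(t_*)\ge ch$.

Cut the line at $z=b+t_*$. Let $N_-,D_-$ be the lowest Neumann and Dirichlet eigenvalues of $H$ on $(-\infty,z)$. Let $N_+,D_+$ be those with index $n$ on $(z,\infty)$. Bracketing gives

$$\min(N_-,N_+)\le E_n<E_{n+1}\le\max(D_-,D_+).\tag{17}$$

**Tuning the resonance.** By (16), $U\ge b^2/2$ on $(-\infty,z]$. A trial function supported in $[b-\ell,b]$ then shows that

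$$b^2/2\le N_-\le b^2/2+C\ell^{-2}.\tag{18}$$

At $b^2=R^2-h$ this gives $N_-<n$, while $N_+>n$ by Lemma 2.

At $b^2=R^2+4h$ we have $z<-R$. All zeros and extrema of the $n$-th Hermite function then lie to the right of $z$, so Sturm's theory gives $N_+\le n+\frac12+h<N_-$.

By continuity we can fix $b$ so that $N_-=N_+=N$.

**The width of the bracket.** Consider either half line, and let $N\le E\le\min(D_\pm,N+1)$. Let $\psi$ be the solution decaying at its infinite end, normalized by $\psi(z)^2/\ell+\ell\psi'(z)^2=1$. Define the boundary angle by $\cot\varphi=\mp\ell\psi'(z)/\psi(z)$. It increases by $\pi/2$ between $N$ and $D_\pm$, and the Wronskian identity gives

$$\frac{d\varphi}{dE}=2\int\psi^2,\tag{19}$$

with the integral taken over the half line.

Let $(z_-,z_+)$ be the component of $\{q>0\}$ that contains $z$. By (16) and (18), the integral of $\sqrt q$ between $z$ and $z_\pm$ is at least $S_\pm-o(M)$.

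For the energies considered, $\pm\psi\psi'\ge0$ at $z$. So $|\psi|$ and $|\psi'|$ grow as we move from $z$ to $z_\pm$. In that direction the derivative of $G=|\psi'|+\kappa|\psi|$ is at least

$$\kappa G-(\kappa^2-q+|\kappa'|)|\psi|\ \ge\ \Big(\sqrt q-\frac1\ell-\frac{|\kappa'|}\kappa\Big)G.$$

We have $G(z)^2\ge1/\ell$, and $\varrho^2\ge\ell G^2/2$ at $z_\pm$. Therefore (9) gives

$$\varrho(z_\pm)^2\ge e^{2S_\pm-o(M)}.$$

On the right, $q\le0$ on $[z_+,x_1]$, so $\ln\varrho^2$ changes there by $O(L)$. By (8),

$$\int_z^\infty\psi^2\ge\int_J\frac{\varrho^2\sin^2\theta}\kappa\ge e^{2S_+-o(M)}.$$

On the left, (18) shows that $|q|\le C\ell^{-2}$ on $[z_--\ell,z_-]$. Rescaling this interval to unit length gives an equation with bounded coefficients, whence

$$\int_{-\infty}^z\psi^2\ge c\,\ell^2\varrho(z_-)^2\ge\ell^2e^{2S_--o(M)}.$$

By the choice of $S_\pm$, both lower bounds equal $n^{-1/6}e^{S-o(M)}$, which tends to infinity. Integrating (19) shows first that $D_\pm<N+1$, and then that

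$$D_\pm-N\le n^{1/6}e^{-S+o(M)}.$$

By (17), the same bound holds for $\Delta_n$. Since $S-\frac16\ln n\ge cM$, this and (15) prove Theorem 3(b). ∎

## Discussion.

The results combine into a single criterion, with no restriction on the height.

**Corollary.** *Let $n\to\infty$ with $F/R$ bounded away from 1, and put*

$$K=\frac{16\,h^3\,(1-R/F)_+}{n\ln^2n}.$$

*If $\liminf K>1$, then $\gamma_n(h,F)\to0$. If $\limsup K<1$, then $\liminf\gamma_n(h,F)>0$.*

*Proof.* We have $K=(1+o(1))(6S/\ln n)^2$. Since $\gamma_n$ is nonincreasing in $h$, the first statement follows from Theorem 3(b) applied to the height $\min(h,\sqrt n)$. The second follows from Theorem 1 in the gentle case and from Theorem 3(a) in the steep case. ∎

In physical units the critical gradient, and the critical height of an abrupt edge at large $n$, are

$$F_c=\sqrt{2n+1}\,\frac{\hbar\omega_c}{a_L},\qquad h_c\sim\Big(\frac{n\ln^2n}{16}\Big)^{1/3}\hbar\omega_c .$$

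For $n=0$, Theorem 1 proves the gradient condition proposed in [1]. For high levels, both conditions of [1] are far from sufficient. The gradient $F_c$ equals the Lorentz force on an electron of kinetic energy $(n+\frac12)\hbar\omega_c$. At fixed kinetic energy it therefore grows linearly with the magnetic field, whereas $\hbar\omega_c/a_L$ grows as its $3/2$ power. The estimate of 0.5 meV/Å given in [1] for GaAs at 20 T becomes 1.5 meV/Å for $n=4$.

The proof of Theorem 1 uses only $\sup V'-\inf V'\le F$. It therefore also covers stripes and nonmonotone effective potentials of bounded gradient.

Theorems 1 and 2 hold for every level. Theorem 3 is asymptotic and gives no numerical height for the lowest few levels. We have not determined the critical height when $F/R\to1$, or the closing rate when $h$ is of order $n$ or larger. As in [1], interactions between electrons are not included.
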